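\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\spc}{\operatorname{SPC}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\veps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{de}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{xmpl}{Example}

\title{Exact and adaptive contraction rates for truncated priors\\ in linear inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
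We determine the exact order of posterior contraction for truncated Gaussian priors in linear inverse problems, at every truncation level and under general source conditions. The prior covariance need not commute with the forward operator. The formula holds under two conditions on the link and smoothness functions. Both are necessary, and both are met by all powers. This sharpens and extends the main theorem of Agapiou and Math\'e (2021). We then treat unknown smoothness, for arbitrary decay of the singular numbers. We characterize the oracle rates that can be attained by a sequence of priors, and those that can be attained by one prior which does not depend on the noise level.
\end{abstract}

\section{Outline}\label{sec:outline}

We consider the recovery of an element $f$ from data
\begin{equation}\label{eq:model}
Y^n=Af+n^{-1/2}\xi ,
\end{equation}
where $A\colon X\to Y$ is a compact injective operator between Hilbert spaces and $\xi$ is Gaussian white noise. Given a prior on $f$, we ask how fast the posterior concentrates, as $n\to\infty$, around the element $f_0$ that generated the data.

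Gaussian priors whose covariance commutes with $H:=A^*A$ were analyzed in \cite{KVV}. Non-commuting covariances are treated in \cite{ALS,Mathe,GVY}, by comparing $A$ with a scale of spaces. Our starting point is the study \cite{AM} by Agapiou and Math\'e, in which a prior $\mathcal N(0,\Lambda)$ is truncated along the eigenbasis of $\Lambda$. Their Theorem~1 prescribes a truncation level, finds a rate $\delta_n$ for $Af$, and transfers it to $f$ by the modulus of continuity of \cite{KS}. For $f_0=\varphi(H)v$, $\norm v\le 1$, this gives the upper bound
\begin{equation}\label{eq:AM}
\varphi(\Theta^{-1}(\delta_n)),\qquad \Theta(t):=\sqrt t\,\varphi(t).
\end{equation}
The bound is obtained when $\Lambda$ is a function of $H$, or when $\norm{\Lambda^{1/2}f}\asymp\norm{H^af}$ and $\varphi(t)=t^\mu$ with $a\ge1/2$ and $\mu\le a$. A stronger link allows $\mu\le 2a+1/2$. Lower bounds and adaptation to unknown smoothness are left open there.

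Our first result replaces \eqref{eq:AM} by a two-sided formula, valid at every truncation level. It covers all $a,\mu>0$, and we identify exactly the link and smoothness functions for which it holds. The formula shows that the level chosen in \cite{AM} can be strictly suboptimal, and it provides one that is optimal.

Our second result concerns adaptation. Random truncation was studied in \cite{Ray,GVY}, and a random prior regularity in \cite{KSVV}, with rates that are optimal up to logarithmic factors. In diagonal models, oracle rates without such factors were obtained by Johannes, Simoni and Schenk \cite{JSS}, with priors that depend on $n$ and under side conditions on the operator and the truth, and by Belitser \cite{Bel}, with data-dependent measures and polynomially decaying singular numbers. For direct problems, the block priors of Gao and Zhou \cite{GZ} adapt exactly over Sobolev balls; see also \cite{HRS}. For exponentially decaying singular numbers, adaptation in mean square is known to have a price \cite{Tsy}, and the price in probability may differ from that in mean square \cite{CL}. We give necessary and sufficient conditions for adaptation in the sense of posterior contraction, for every operator $A$. The conditions differ according to whether the prior may depend on $n$.

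Section~\ref{sec:setting} contains the setting and the two main theorems. Both rest on a reduction to a sequence model, given in Section~\ref{sec:reduction}. In Section~\ref{sec:level} we optimize the truncation level, and in Section~\ref{sec:adapt} we construct the adaptive priors. Examples follow in Section~\ref{sec:xmpls}. All proofs are collected in Section~\ref{sec:proofs}.

\section{Setting and main results}\label{sec:setting}

\subsection{Notation}
The spaces are real and separable, $\dim X=\infty$, and we normalize $\norm A\le1$. The operator $H$ has eigenvalues $1\ge s_1\ge s_2\ge\dots>0$ and an orthonormal eigenbasis $(u_j)$. We put
\[
V_k:=\sum_{j\le k}s_j^{-1}.
\]
Constants in $\lesssim$ and $\asymp$ do not depend on $n$, on indices, or on the elements involved. Non-negative operators are compared as quadratic forms. An \emph{index function} is a continuous non-decreasing function $(0,1]\to(0,\infty)$ that tends to zero at zero.

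\subsection{Prior distribution and posterior contraction}
Let $\Lambda$ be positive definite and of trace class, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ and an orthonormal eigenbasis $(x_j)$. Let $P_k$ be the orthogonal projection onto $X_k:=\operatorname{span}\{x_1,\dots,x_k\}$. The prior truncated at level $k\ge0$ is $\mathcal N(0,P_k\Lambda P_k)$.

We write $\Prob_{f_0}$ and $\E_{f_0}$ for the joint law of data generated by $f_0$ and of a draw $f$ from the posterior. Thus $\Prob_{f_0}(f\in F)$ is the expected posterior mass of $F$. A sequence $\veps_n$ is a \emph{contraction rate on a class} $\mathcal F$ if
\[
\sup_{f_0\in\mathcal F}\Prob_{f_0}(\norm{f-f_0}>M_n\veps_n)\to0\qquad\text{whenever }M_n\to\infty .
\]

\subsection{Relating the operators}
Let $\chi$ be an index function. We use one of two relations between $\Lambda$ and $H$.

\begin{ass}[commuting case]\label{ass:scale}
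We have $\Lambda=\chi^2(H)$ and $x_j=u_j$.
\end{ass}

\begin{ass}[link condition]\label{ass:link}
We have $\norm{\Lambda^{1/2}f}\asymp\norm{\chi(H)f}$ for $f\in X$.
\end{ass}

The link will be combined with a mild growth condition, which holds for $\chi(t)=t^a$ with any $a>0$.

\begin{ass}[growth of the link function]\label{ass:growth}
There are $C,\nu>0$ such that $\chi(t')\le C(t'/t)^\nu\chi(t)$ for $0<t'\le t\le1$.
\end{ass}

\subsection{Smoothness}
For an index function $\varphi$, the source set is $H_\varphi:=\{\varphi(H)v:\norm v\le1\}$. Its distance from $X_k$ is
\[
\rho_k:=\norm{(I-P_k)\varphi(H)}.
\]
The \emph{squared posterior contraction} of the prior truncated at level $k$ is
\[
\spc_n(k):=\sup_{f_0\in H_\varphi}\E_{f_0}\norm{f-f_0}^2 .
\]
In the non-commuting case we must exclude large oscillations of $\omega:=\varphi/\chi$.

\begin{ass}[smoothness relative to the link]\label{ass:smooth}
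There is $C>0$ such that $\omega(t)\le C(1+\omega(t'))$ for $0<t'\le t\le1$.
\end{ass}

This holds if $\omega$ is non-increasing or bounded, and so for every pair of powers.

\subsection{Main results}
The contraction of a truncated prior is governed by
\begin{equation}\label{eq:E}
\mathcal E_n(k):=\rho_k^2+\max_{j\le k}\frac{\varphi^2(s_j)}{(1+ns_j\lambda_j)^2}+\sum_{j\le k}\frac{\lambda_j}{1+ns_j\lambda_j}.
\end{equation}

\begin{thm}\label{thm:exact}
\begin{enumerate}
\item[(a)] Suppose that Assumption~\ref{ass:scale} holds, or that Assumptions~\ref{ass:link}--\ref{ass:smooth} hold. Then
\[
\spc_n(k)\asymp\mathcal E_n(k),\qquad n\ge1,\ k\ge0 .
\]
For any truncation levels $k_n$, a sequence $\veps_n>0$ is a contraction rate on $H_\varphi$ if and only if $\veps_n^2\gtrsim\mathcal E_n(k_n)$.
\item[(b)] Suppose that the index functions $\chi,\varphi$ violate Assumption~\ref{ass:growth} or Assumption~\ref{ass:smooth}. Then there are $A$ and $\Lambda$ that satisfy Assumption~\ref{ass:link} and for which $\spc_n(k)/\mathcal E_n(k)$ is unbounded.
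\end{enumerate}
\end{thm}

To describe adaptation we measure the error at each $f_0$ against its best truncation level.

\begin{de}[oracle rate]
A \emph{profile} is a non-decreasing sequence $W=(W_k)_{k\ge1}$ with $W_k\ge V_k$. Its oracle rate is
\[
\veps_n^W(f_0):=\min_{k\ge1}\Big(\norm{(I-P_k)f_0}^2+\frac{W_k}{n}\Big)^{1/2}.
\]
A sequence of priors on $X$ \emph{attains the $W$-oracle} if
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{f_0\in X}\Prob_{f_0}\big(\norm{f-f_0}>L\,\veps_n^W(f_0)\big)=0 .
\]
\end{de}

In the commuting case $\veps_n^V(f_0)^2$ is the risk of the best spectral cut-off estimator at $f_0$. The ratio $W_k/V_k$ is therefore the price of adaptation.

\begin{thm}\label{thm:adapt}
Suppose that Assumption~\ref{ass:scale} holds, or that Assumptions~\ref{ass:link} and~\ref{ass:growth} hold. Let $W$ be a profile.
\begin{enumerate}
\item[(a)] Some sequence of priors attains the $W$-oracle if and only if
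\begin{equation}\label{eq:K}
\sum_{k\ge1}\exp(-Ms_kW_k)<\infty\qquad\text{for some }M<\infty .
\end{equation}
\item[(b)] Some prior that does not depend on $n$ attains the $W$-oracle if and only if
\begin{equation}\label{eq:F}
\log\log(e/s_k)\le Ms_kW_k\qquad\text{for some }M<\infty\text{ and all }k .
\end{equation}
\end{enumerate}
\end{thm}

Thus, up to a constant, the smallest profile available to a fixed prior is
\[
W_k=V_k+s_k^{-1}\log\log(e/s_k).
\]

\section{Reduction to a sequence model}\label{sec:reduction}

The analysis in \cite{AM} uses the Jackson inequality $\norm{A(I-P_k)}\lesssim\sqrt{s_{k+1}}$. It is derived from Heinz' inequality with exponent $1/(2a)$, which requires $a\ge1/2$. We avoid this restriction by approximating $h$, not by $P_kh$, but by an element of $X_k$ that has exactly the same low frequencies as $h$.

\begin{lem}\label{lem:JB}
Under Assumptions~\ref{ass:link} and~\ref{ass:growth},
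\[
\dist(Ah,AX_k)\lesssim\sqrt{s_{k+1}}\,\norm h\quad(h\in X),\qquad
\norm{Ah}\gtrsim\sqrt{s_k}\,\norm h\quad(h\in X_k).
\]
\end{lem}

Apply the Gram--Schmidt process to $x_1,x_2,\dots$ in the inner product $\scalar{A\,\cdot}{A\,\cdot}$, and call the result $e_1,e_2,\dots$. Then $e_1,\dots,e_k$ span $X_k$, and $(Ae_j)$ is an orthonormal basis of the closure of the range of $A$. With $\theta_j(f):=\scalar{Af}{Ae_j}$, the model \eqref{eq:model} is equivalent to
\begin{equation}\label{eq:seq}
Y_j=\theta_j(f)+n^{-1/2}\xi_j,\qquad j=1,2,\dots,
\end{equation}
with independent standard normal $\xi_j$. In these coordinates the loss and the prior precision are diagonal up to constants.

\begin{prop}\label{prop:riesz}
Suppose that Assumption~\ref{ass:scale} holds, or that Assumptions~\ref{ass:link} and~\ref{ass:growth} hold. For $f\in X$ and $k\ge0$,
\begin{equation}\label{eq:riesz}
\norm{(I-P_k)f}^2\asymp\sum_{j>k}\frac{\theta_j(f)^2}{s_j},\qquad
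\norm{\Lambda^{-1/2}f}^2\asymp\sum_{j\ge1}\frac{\theta_j(f)^2}{s_j\lambda_j}.
\end{equation}
In the second relation both sides may be infinite.
\end{prop}

\begin{rem}
The case $k=0$ says that $(\sqrt{s_j}\,e_j)$ is a Riesz basis of $X$. Deriving such norm equivalences from Jackson and Bernstein inequalities is a standard idea in multilevel analysis \cite{Dah}. The Gram--Schmidt coordinates are familiar from least squares projection methods, see for instance \cite{AKS}.
\end{rem}

\section{Optimality of the truncation level}\label{sec:level}

We first evaluate the approximation term in \eqref{eq:E}. Under Assumption~\ref{ass:scale} it is $\rho_k=\varphi(s_{k+1})$. In the non-commuting case we also allow for a link that holds at a higher power.

\begin{prop}\label{prop:rho}
We always have $\rho_k\ge\varphi(s_{k+1})$. If, for some $r\ge1$,
\begin{equation}\label{eq:lift}
\norm{\Lambda^{r/2}f}\asymp\norm{\chi^r(H)f},\qquad f\in X,
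\end{equation}
then $\rho_k\lesssim\chi^r(s_{k+1})\max_{j\le k+1}\varphi(s_j)/\chi^r(s_j)$. In particular, $\rho_k\asymp\varphi(s_{k+1})$ if $\varphi/\chi^r$ is non-increasing.
\end{prop}

For powers this covers $\mu\le ra$. The stronger link of \cite{AM} is the case $r=3$, so its range $\mu\le2a+1/2$ extends to $\mu\le3a$. Now let
\[
R_n:=\min_{k\ge0}\Big(\varphi^2(s_{k+1})+\frac{V_k}n\Big),\qquad
b_n:=\sup_{j\ge1}\frac{\varphi(s_j)}{1+ns_j\lambda_j}.
\]
By \cite{DM}, $R_n$ lies between the minimax mean squared error on $H_\varphi$ and $4.84$ times that error.

\begin{cor}\label{cor:best}
In the setting of Theorem~\ref{thm:exact}(a), let $\rho_k\asymp\varphi(s_{k+1})$, and let $k_n^*$ attain the minimum in $R_n$. Then
\[
\inf_k\spc_n(k)\asymp\spc_n(k_n^*)\asymp R_n+b_n^2 .
\]
Hence some choice of levels gives the minimax rate if and only if $b_n^2\lesssim R_n$.
\end{cor}

The level $k_n^*$ does not depend on $\Lambda$, and it remains optimal when the regularization bias $b_n$ dominates. The next result shows that no choice of level can extend the range $\mu\le ra$, or compensate for a logarithmic link.

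\begin{prop}\label{prop:sharp}
\begin{enumerate}
\item[(a)] Let $s_j=j^{-2p}$ with $p>0$, let $\chi(t)=t^a$ with $4ap>1$, and let $r\ge1$. There is $\Lambda$ satisfying Assumption~\ref{ass:link} and \eqref{eq:lift} such that, for every $\varphi(t)=t^\mu$ and large $n$,
\[
\inf_k\spc_n(k)\gtrsim n^{-4pra/(1+2p+4pra)}\log^{-2}n .
\]
For $\mu>ra$ this exceeds $R_n\asymp n^{-4p\mu/(1+2p+4p\mu)}$ by a power of $n$.
\item[(b)] Let $s_j=4^{-j}$, $\chi(s_j)=j^{-\alpha-1/2}$ and $\varphi(s_j)=j^{-\beta}$, with $0<\alpha<\beta\le\alpha+1/2$. There is $\Lambda$ satisfying Assumption~\ref{ass:link} such that $\inf_k\spc_n(k)\gtrsim\log^{-2\alpha}n$ for large $n$, although $R_n+b_n^2\asymp\log^{-2\beta}n$.
\end{enumerate}
\end{prop}

The mechanism behind part (b) is the instability of least squares projection discovered by Seidman \cite{Sei}.

\section{Adaptation to unknown smoothness}\label{sec:adapt}

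\subsection{Construction of the priors}
Let $W$ satisfy \eqref{eq:K} with some $M\ge1$. We shall see that \eqref{eq:F} implies \eqref{eq:K}. If \eqref{eq:F} holds, we take $M$ large enough for both.

Split the indices into the finite intervals $J_i:=\{k:2^i\le W_k<2^{i+1}\}$. For non-empty $J_i$ put $m_i:=\max J_i$. The \emph{blocks} are the non-empty sets among
\[
B=\{k\in J_i:\ 2^l\le s_k/s_{m_i}<2^{l+1}\},\qquad l=0,1,\dots
\]
To such a block we assign
\[
d_B:=|B|,\qquad \sigma_B:=2^ls_{m_i},\qquad T_B:=8d_B+8M(l+1)s_{m_i}W_{m_i},\qquad\eta_B:=e^{-T_B}.
\]
Let $\gamma_j$ be standard normal, let $\tau_B$ have distribution function $(\tau/(1+\tau))^{\eta_B}$ on $(0,\infty)$, and take all these variables independent. Define
\begin{equation}\label{eq:priors}
\Pi^\circ:=\mathcal L\Big(\sum_B\sqrt{\tau_B}\sum_{j\in B}\gamma_je_j\Big),\qquad
\Pi_n^\circ:=\mathcal L\Big(\sum_{B:\ \tau_B>1/n}\sqrt{\tau_B}\sum_{j\in B}\gamma_je_j\Big).
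\end{equation}

\begin{prop}\label{prop:upper}
Assume the setting of Theorem~\ref{thm:adapt}. Under \eqref{eq:K}, the second series in \eqref{eq:priors} is almost surely finite, and $(\Pi_n^\circ)$ attains the $W$-oracle. Under \eqref{eq:F}, the first series converges almost surely in $X$, and $\Pi^\circ$ attains the $W$-oracle.
\end{prop}

Thus $\Pi_n^\circ$ is a mixture of truncated Gaussian priors. It is more than a hyper-prior on the cut-off of $\mathcal N(0,\Lambda)$, since it also draws the variances and may omit blocks below the cut-off. Blockwise scale mixtures are due, in this context, to \cite{GZ}, and summability conditions like \eqref{eq:K} are familiar from model selection \cite{BM}. The blocks above are fitted to both $s_k$ and $W_k$. The power law of $\tau_B$ at zero makes the effect of $\Pi^\circ$ essentially the same at all noise levels.

\subsection{Adaptation over source sets}
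Condition \eqref{eq:K} remains necessary if one asks only for a rate on each source set, with constants that may depend on that set. The following statement holds for every operator $A$.

\begin{cor}\label{cor:source}
Let $W$ be a profile that depends on $k$ only through $s_k$. There is a sequence of priors for which
\begin{equation}\label{eq:sourcerate}
\min_{k\ge1}\big(\varphi^2(s_{k+1})+W_k/n\big)^{1/2}
\end{equation}
is a contraction rate on $H_\varphi$, for every index function $\varphi$, if and only if \eqref{eq:K} holds. In particular, the minimax rate $R_n^{1/2}$ can be attained on all source sets simultaneously if and only if
\[
\sum_{k\ge1}\exp\Big(-M\sum_{j:\ s_j\ge s_k}\frac{s_k}{s_j}\Big)<\infty\qquad\text{for some }M<\infty .
\]
\end{cor}

\section{Examples}\label{sec:xmpls}

\begin{xmpl}[moderately ill-posed operator]
Let $s_j\asymp j^{-2p}$, $\chi(t)=t^{(1+2\alpha)/(4p)}$ and $\varphi(t)=t^{\beta/(2p)}$. This describes an $\alpha$-regular prior and Sobolev smoothness $\beta$. Under Assumption~\ref{ass:link}, for all $\alpha,p>0$ and $\beta\le\alpha+1/2$, the best rate of a truncated prior is exactly
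\[
n^{-\beta/(1+2p+2\max\{\alpha,\beta\})}.
\]
It is attained at $k\asymp n^{1/(1+2p+2\beta)}$, and it is minimax if and only if $\alpha\le\beta$. The condition $1+2\alpha\ge2p$ of \cite{AM} is not needed.

Since $s_kV_k\asymp k$, condition \eqref{eq:F} holds with $W=V$. So the fixed prior $\Pi^\circ$ adapts without loss. In particular it contracts at the rate $n^{-\beta/(1+2p+2\beta)}$ on the Sobolev ellipsoids formed with the basis $(x_j)$, for every $\beta>0$.
\end{xmpl}

\begin{xmpl}[severely ill-posed operator]
Let $s_j=e^{-j^p}$. First take $p=1$ and $\chi(t)=\varphi(t)=t^a$. The level of \cite{AM} satisfies $e^{-(2a+1)k_n}\asymp(\log n)/n$, and \eqref{eq:AM} is of order $((\log n)/n)^{a/(2a+1)}$. By Theorem~\ref{thm:exact} this is the true rate at that level. The level $k_n^*$ gives the minimax rate $n^{-a/(2a+1)}$.

For general $p$ we have $s_kV_k\asymp k^{\max\{1-p,0\}}$. Hence minimax adaptation over all source sets is possible if and only if $p<1$, and then a fixed prior achieves it. For $p\ge1$ the profile $W_k=V_k\log(ek)$ satisfies \eqref{eq:F}, while no profile with $W_k=o(V_k\log k)$ satisfies \eqref{eq:K}. For $p=1$ and $\varphi(t)=t^\mu$ the resulting rate \eqref{eq:sourcerate} is $((\log\log n)/n)^{\mu/(2\mu+1)}$.

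The two parts of Theorem~\ref{thm:adapt} separate for $s_j=\exp(-e^j)$. A sequence of priors can then pay the price $W_k/V_k=\log(ek)$, whereas a fixed prior must pay a price of order $k$.
\end{xmpl}

\begin{xmpl}[mildly ill-posed operator]
Let $s_j=\log^{-2p}(ej)$. An $\alpha$-regular prior and Sobolev smoothness $\beta$ correspond to $\chi(t)=\exp(-(\alpha+\frac12)t^{-1/(2p)})$ and $\varphi(t)=\exp(-\beta t^{-1/(2p)})$. Assumptions~\ref{ass:growth} and~\ref{ass:smooth} hold. For $\alpha\le\beta\le\alpha+1/2$, the level $k_n^*$ gives the minimax rate $(n^{-1}\log^{2p}n)^{\beta/(1+2\beta)}$ under Assumption~\ref{ass:link} alone, whereas \cite{AM} requires commutativity here. Again $s_kV_k\asymp k$, so $\Pi^\circ$ adapts without loss.
\end{xmpl}

\section{Proofs}\label{sec:proofs}

We use two standard facts about compact, positive definite operators $G_1,G_2$ with $\norm{G_1f}\asymp\norm{G_2f}$. By Douglas' range inclusion theorem they have the same range, on which $\norm{G_1^{-1}f}\asymp\norm{G_2^{-1}f}$. By the min-max principle their ordered eigenvalues are equivalent. Thus Assumption~\ref{ass:link} gives
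\begin{equation}\label{eq:douglas}
\norm{\Lambda^{-1/2}f}\asymp\norm{\chi(H)^{-1}f},\qquad\lambda_j\asymp\chi^2(s_j).
\end{equation}
We write $Q_t$ for the spectral projection of $H$ associated with $[t,\infty)$.

\subsection{Proofs of Section~\ref{sec:reduction}}

\begin{proof}[Proof of Lemma~\ref{lem:JB}]
We have $\norm{(I-P_k)h}\le\lambda_{k+1}^{1/2}\norm{\Lambda^{-1/2}h}$ and $\norm{(I-Q_t)h}\le\chi(t)\norm{\chi(H)^{-1}h}$. For $h\in X_k$ we also have $\norm{\Lambda^{-1/2}h}\le\lambda_k^{-1/2}\norm h$. By \eqref{eq:douglas} and Assumption~\ref{ass:growth} there is therefore $C_0\ge1$ such that
\begin{align}
\norm{(I-P_k)h}&\le C_0s_{k+1}^\nu\norm{H^{-\nu}h}&&\text{if }h=Q_th,\ t\ge s_{k+1},\label{eq:angleA}\\
\norm{(I-Q_t)h}&\le C_0(t/s_k)^\nu\norm h&&\text{if }h\in X_k,\ t\le s_k.\label{eq:angleB}
\end{align}
Let $L:=(2C_0)^{1/\nu}$. For $h\in X_k$ and $t=s_k/L$, \eqref{eq:angleB} gives $\norm{Ah}^2\ge t\norm{Q_th}^2\ge\frac34t\norm h^2$. This is the second claim.

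For the first, put $Q:=Q_{Ls_{k+1}}$. For $w$ in the range of $Q$, \eqref{eq:angleA} gives $\scalar{QP_kw}{w}=\norm{P_kw}^2\ge\frac34\norm w^2$. So, given $h\in X$, there is such a $w$ with $QP_kw=Qh$ and $\norm w\le\frac43\norm h$. Since $Q(h-P_kw)=0$,
\[
\norm{A(h-P_kw)}\le\sqrt{Ls_{k+1}}\,\norm{h-P_kw}\le3\sqrt{Ls_{k+1}}\,\norm h .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:riesz}]
Under Assumption~\ref{ass:scale} we have $e_j=u_j/\sqrt{s_j}$, and both relations are equalities. So let Assumptions~\ref{ass:link} and~\ref{ass:growth} hold. We begin with $k=0$.

Put $E_k(f):=\dist(Af,AX_k)$. This is a seminorm that vanishes on $X_k$, and $E_k(f)^2=\sum_{j>k}\theta_j(f)^2$. Let $k(t):=\#\{j:s_j\ge t\}$, so that $s_{k(t)+1}<t$. By Lemma~\ref{lem:JB} and \eqref{eq:angleA},
\[
E_{k(t)}(f)\le\norm{A(I-Q_t)f}+E_{k(t)}\big((I-P_{k(t)})Q_tf\big)
\lesssim\norm{A(I-Q_t)f}+t^{1/2+\nu}\norm{H^{-\nu}Q_tf}.
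\]
Square and integrate over $(0,\infty)$ against $t^{-2}dt$. The left side gives $\sum_j\theta_j(f)^2/s_j$. Expanding in the basis $(u_j)$, the two terms on the right give $\norm f^2$ and $\norm f^2/(2\nu)$. Hence $\sum_j\theta_j(f)^2/s_j\lesssim\norm f^2$.

By this bound and density, it suffices to prove the converse for finite sums $f=\sum_j\theta_je_j$. Write $f=\sum_{l\ge0}f_l$, where $f_l$ collects the terms with $4^{-l-1}<s_j\le4^{-l}$, and let $c_l:=2^l\norm{Af_l}$. Then $\sum_lc_l^2\le\sum_j\theta_j^2/s_j$, and $\norm{f_l}\lesssim c_l$ by Lemma~\ref{lem:JB}. For $l<m$ take $t=2^{-l-m-2}$. Using $\norm{Q_tf_m}\le t^{-1/2}\norm{Af_m}$ and \eqref{eq:angleB},
\[
|\scalar{f_l}{f_m}|\le\norm{f_l}\norm{Q_tf_m}+\norm{(I-Q_t)f_l}\norm{f_m}
\lesssim\big(2^{-(m-l)/2}+2^{-\nu(m-l)}\big)c_lc_m .
\]
Summing over $l$ and $m$ gives $\norm f^2\lesssim\sum_lc_l^2$. This settles the case $k=0$.

For general $k$, apply this case to $f-h$ and minimize over $h\in X_k$. Subtracting $h$ changes $\theta_1,\dots,\theta_k$ arbitrarily and leaves the other coordinates unchanged, so the first relation in \eqref{eq:riesz} follows. With $\lambda_0^{-1}:=0$ we have
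\[
\norm{\Lambda^{-1/2}f}^2=\sum_{k\ge0}(\lambda_{k+1}^{-1}-\lambda_k^{-1})\norm{(I-P_k)f}^2 .
\]
The weights are non-negative. Inserting the first relation and interchanging the sums gives the second.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:exact} and of Section~\ref{sec:level}}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
There is a unit vector $v\in\operatorname{span}\{u_1,\dots,u_{k+1}\}$ with $\varphi(H)v\perp X_k$. This gives $\rho_k\ge\varphi(s_{k+1})$. Next split $f_0\in H_\varphi$ as $f'+f''$, where $f'$ is its projection onto $\operatorname{span}\{u_1,\dots,u_k\}$. Then $\norm{f''}\le\varphi(s_{k+1})$, and \eqref{eq:lift} gives
\[
\norm{(I-P_k)f'}\le\lambda_{k+1}^{r/2}\norm{\Lambda^{-r/2}f'}\lesssim\chi^r(s_{k+1})\max_{j\le k}\frac{\varphi(s_j)}{\chi^r(s_j)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
The case $k=0$ is trivial, so let $k\ge1$.

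\emph{Step 1: decomposition.}
We use the coordinates \eqref{eq:seq} on $X_k$. Let $S:=\diag(s_j)_{j\le k}$, and let $\Gamma$ be the precision matrix of the prior. By \eqref{eq:riesz}, $\Gamma\asymp\diag(1/(s_j\lambda_j))$. The posterior covariance is $\Sigma=(n+\Gamma)^{-1}$, and $\Sigma\Gamma\Sigma=(n^2\Gamma^{-1}+2n+\Gamma)^{-1}$. Since inversion reverses the order of positive matrices,
\begin{equation}\label{eq:Sigma}
\Sigma\asymp\diag\Big(\frac{s_j\lambda_j}{1+ns_j\lambda_j}\Big),\qquad
\Sigma\Gamma\Sigma\asymp\diag\Big(\frac{s_j\lambda_j}{(1+ns_j\lambda_j)^2}\Big).
\end{equation}
Let $\theta^0:=(\theta_j(f_0))_{j\le k}$. Under $\Prob_{f_0}$, the vector $(\theta_j(f))_{j\le k}-\theta^0$ is Gaussian with mean $-\Sigma\Gamma\theta^0$ and covariance $\Sigma+n\Sigma^2$. The latter lies between $\Sigma$ and $2\Sigma$. Hence \eqref{eq:riesz} gives
\begin{equation}\label{eq:decomp}
\E_{f_0}\norm{f-f_0}^2\asymp\norm{(I-P_k)f_0}^2+\norm{S^{-1/2}\Sigma\Gamma\theta^0}^2+\sum_{j\le k}\frac{\lambda_j}{1+ns_j\lambda_j}.
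\end{equation}
Under Assumption~\ref{ass:scale} the middle term equals $\sum_{j\le k}\scalar{f_0}{u_j}^2/(1+ns_j\lambda_j)^2$, and $\spc_n(k)\asymp\mathcal E_n(k)$ follows. In Steps 2 and 3 we work under Assumptions~\ref{ass:link}--\ref{ass:smooth}.

\emph{Step 2: lower bound.}
By \eqref{eq:decomp}, only the maximum in \eqref{eq:E} needs attention. With $C_k:=P_k\Lambda P_k$, the bias of the posterior mean is
\begin{equation}\label{eq:bias}
f_0-\E_{f_0}f=(I+nC_kH)^{-1}f_0 .
\end{equation}
Let $w:=(I+nC_kH)^{-1}u_j$, so that $Aw=(I+nAC_kA^*)^{-1}Au_j$. By the Cauchy--Schwarz inequality and $C_k\le\Lambda\lesssim\chi^2(H)$,
\[
s_j\scalar w{u_j}=\scalar{Aw}{Au_j}\ge\frac{\norm{Au_j}^4}{\scalar{(I+nAC_kA^*)Au_j}{Au_j}}\gtrsim\frac{s_j}{1+ns_j\lambda_j}.
\]
The choice $f_0=\varphi(s_j)u_j$ now gives the required bound.

\emph{Step 3: upper bound.}
Let $f_0\in H_\varphi$, and let $m$ be the number of $j\le k$ with $ns_j\lambda_j\ge1$. Split $\theta^0=\theta'+\theta''$ into the coordinates $j\le m$ and $m<j\le k$. We bound the two contributions to the middle term of \eqref{eq:decomp}.

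Suppose that $m<k$, since otherwise $\theta''=0$. For all $j\le k$ we have $\lambda_j/(1+ns_j\lambda_j)\le1/(ns_{m+1})$. So \eqref{eq:Sigma} gives $\norm{S^{-1/2}\Sigma^{1/2}}^2\lesssim1/(ns_{m+1})$. Also $\norm{\Sigma^{1/2}\theta''}^2\le n^{-1}s_{m+1}\norm{S^{-1/2}\theta''}^2$. Since $\Sigma\Gamma=I-n\Sigma$, we obtain
\[
\norm{S^{-1/2}\Sigma\Gamma\theta''}\lesssim\norm{S^{-1/2}\theta''}\lesssim\rho_m\lesssim\sqrt{\lambda_{m+1}}+\varphi(s_{m+1}).
\]
The last step uses Proposition~\ref{prop:rho} with $r=1$ and Assumption~\ref{ass:smooth}. As $ns_{m+1}\lambda_{m+1}<1$, the square of this bound is $\lesssim\mathcal E_n(k)$.

Suppose now that $m\ge1$, since otherwise $\theta'=0$. Split $f_0=f'+f''$, with $f'$ the projection onto $\operatorname{span}\{u_1,\dots,u_m\}$. By \eqref{eq:riesz} and \eqref{eq:douglas},
\[
\norm{\Gamma^{1/2}\theta'}^2\asymp\sum_{j\le m}\frac{\theta_j(f_0)^2}{s_j\lambda_j}
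\lesssim\norm{\Lambda^{-1/2}f'}^2+\frac{\norm{f''}^2}{\lambda_m}\lesssim\max_{j\le m}\omega^2(s_j).
\]
By \eqref{eq:Sigma}, $\norm{S^{-1/2}\Sigma\Gamma^{1/2}}^2\asymp\max_{j\le k}\lambda_j/(1+ns_j\lambda_j)^2$. The $j$th term of this maximum is within a factor $4$ of $1/(n^2s_j^2\lambda_j)$ for $j\le m$, and of $\lambda_j$ for $j>m$. So, up to a factor $4$, the maximum is attained at some $i\in\{m,m+1\}$ with $i\le k$. Assumption~\ref{ass:smooth} then gives
\[
\norm{S^{-1/2}\Sigma\Gamma\theta'}^2\lesssim\frac{\lambda_i(1+\omega^2(s_i))}{(1+ns_i\lambda_i)^2}
\lesssim\frac{\lambda_i+\varphi^2(s_i)}{(1+ns_i\lambda_i)^2}\le\mathcal E_n(k).
\]

\emph{Step 4: contraction rates.}
Markov's inequality shows that $\veps_n^2\gtrsim\mathcal E_n(k_n)$ is sufficient. Conversely, $U:=\norm{f-f_0}^2$ is a sum of squares of Gaussian variables, so $\E U^2\le3(\E U)^2$ by Minkowski's inequality. The Paley--Zygmund inequality gives $\Prob_{f_0}(U>\frac12\E U)\ge1/12$. If $\mathcal E_n(k_n)/\veps_n^2$ is unbounded, contraction therefore fails along a subsequence, for a sufficiently slow $M_n\to\infty$.
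\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:best}]
We have $\mathcal E_n(k)\lesssim\varphi^2(s_{k+1})+b_n^2+V_k/n$, which gives the upper bound at $k_n^*$. For arbitrary $k$, the first two terms of \eqref{eq:E} add up to at least $b_n^2$. With $m$ as in Step 3, we also have $V_m/n\le2\mathcal E_n(k)$ and $\varphi^2(s_{m+1})\le4\mathcal E_n(k)$. Hence $R_n\le6\mathcal E_n(k)$.
\end{proof}

Two of the counterexamples rely on the following computation.

\begin{lem}\label{lem:plane}
Let $0<\zeta\le1/2$, and let $u,u'$ be orthonormal eigenvectors of $H$ with eigenvalues $t$ and $\zeta^2t$. Suppose that $x=\zeta u+\sqrt{1-\zeta^2}\,u'$ is one of $x_1,\dots,x_k$, with eigenvalue $\lambda$, and that $\sqrt{1-\zeta^2}\,u-\zeta u'$ is orthogonal to $X_k$. If $n\zeta^2t\lambda\ge1$, then $\spc_n(k)\ge\varphi^2(t)/(12\zeta)^2$. Otherwise $\scalar fx$ has posterior variance at least $\lambda/3$.
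\end{lem}

\begin{proof}
The vector $Ax$ is orthogonal to $Ax_j$ for all other $j\le k$, and $\norm{Ax}^2\le2\zeta^2t$. So $\scalar fx$ has posterior variance $(n\norm{Ax}^2+1/\lambda)^{-1}$, which gives the second claim. For $f_0=\varphi(t)u$ and $n\zeta^2t\lambda\ge1$,
\[
\E_{f_0}\scalar{f-f_0}x=\frac{n\zeta t\varphi(t)}{n\norm{Ax}^2+1/\lambda}-\zeta\varphi(t)
\ge\Big(\frac1{3\zeta}-\zeta\Big)\varphi(t)\ge\frac{\varphi(t)}{12\zeta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(b)]
Let $X=Y$ be an orthogonal sum of planes, and let $A=H^{1/2}$ with $H=\diag(t_i,t_i')$ on the $i$th plane. The numbers $t_i>t_i'$ are chosen inductively, with $t_{i+1}$ so small that $\chi(t_{i+1})\le\chi(t_i')/4$. The operators $\Lambda$ below leave each plane invariant. They are then of trace class, and their eigenvalues are ordered plane by plane.

Suppose that Assumption~\ref{ass:growth} fails. Then for each $L>1$ there are arbitrarily small $t$ with $\chi(t/L)>\chi(t)/2$, because otherwise iteration would give that assumption with $\nu=\log2/\log L$. So we can choose $t_i'=\zeta_i^2t_i$ with $\zeta_i=1/(i+1)$ and $\chi(t_i')>\chi(t_i)/2$. On the $i$th plane give $\Lambda$ the eigenvalues $2\chi^2(t_i)$ and $\chi^2(t_i)$, at the two rotated vectors of Lemma~\ref{lem:plane}, in that order. Assumption~\ref{ass:link} holds. For $k=2i-1$ and $n\to\infty$ we have $\mathcal E_n(k)\to\rho_k^2\le\varphi^2(t_i)$, whereas $\spc_n(k)\ge(i+1)^2\varphi^2(t_i)/144$ for large $n$. So the ratio is unbounded.

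Suppose that Assumption~\ref{ass:smooth} fails. Since $\omega$ is bounded away from the origin, for each $i$ there are arbitrarily small $t\ge t''$ with $\omega(t)\ge(i+1)^2(1+\omega(t''))$. Choose $t'<t''$ with $\chi(t')=\chi(t'')/(i+1)$. Then $\omega(t')\le(i+1)\omega(t'')$, and hence
\begin{equation}\label{eq:badpair}
\omega(t)\ge i(1+\omega(t')),\qquad\chi(t')\le\chi(t)/i .
\end{equation}
Take $(t_i,t_i')=(t,t')$, and on each plane put $\Lambda=\chi(H)\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)\chi(H)$. Assumption~\ref{ass:link} holds. Let $k=2i$, and choose $n$ with $1\le nt'\chi^2(t')\le2$, which is possible for small $t$. For $f_0=(\varphi(t),0)$ in the $i$th plane, the second component of the bias \eqref{eq:bias} has modulus at least
\[
\frac{nt\chi(t)\chi(t')\varphi(t)}{(1+2nt\chi^2(t))(1+2nt'\chi^2(t'))}\ge\frac{\chi(t')\omega(t)}{15}.
\]
We compare this with $\mathcal E_n(k)$. We have $\rho_k\le\varphi(t')$. The earlier planes contribute at most $K_i/n\le K_it\chi^2(t')$, where $K_i$ depends only on those planes, and we choose $t\le1/K_i$. Thus, by \eqref{eq:badpair},
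\[
\mathcal E_n(k)\lesssim\chi^2(t')+\varphi^2(t')+\varphi^2(t)\frac{\chi^4(t')}{\chi^4(t)}\lesssim\frac{\chi^2(t')\omega^2(t)}{i^2}.
\]
So $\spc_n(k)/\mathcal E_n(k)\gtrsim i^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Let $v$ be the unit vector with coefficients $v_j=\scalar v{u_j}$ proportional to $s_j^{ra}j^{-1/2}/\log(j+1)$. Then $v$ lies in the range of $H^{ra}$. Let $Oh:=h-2\scalar hvv$ and $\Lambda:=OH^{2a}O$, so that $x_j=Ou_j$. For $0<q\le r$,
\[
\norm{\Lambda^{q/2}h}=\norm{H^{qa}Oh}\le(1+2\norm{H^{-qa}v})\norm{H^{qa}h}.
\]
Replacing $h$ by $Oh$ gives the reverse inequality, so both links hold.

Let $k_0:=\lfloor n^{1/(1+2p+4pra)}\rfloor$. Since $u_1\in H_\varphi$, for $k\le k_0$ we have
\[
\rho_k^2\ge\norm{(I-P_{k_0})u_1}^2=4v_1^2\sum_{j>k_0}v_j^2\gtrsim k_0^{-4pra}\log^{-2}n .
\]
For $j\le k_0$ we have $ns_j\lambda_j\ge1$. So for $k\ge k_0$ the sum in \eqref{eq:E} is at least $V_{k_0}/(2n)\asymp k_0^{-4pra}$. Theorem~\ref{thm:exact}(a) completes the proof.

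(b) Let $\lambda_j=j^{-1-2\alpha}$. For odd $j$ let $x_j,x_{2j}$ be the rotated vectors of Lemma~\ref{lem:plane}, with $u=u_j$, $u'=u_{2j}$ and $\zeta=2^{-j}$. For $j$ divisible by $4$ let $x_j=u_j$. Assumption~\ref{ass:link} holds because $\lambda_j\asymp\lambda_{2j}$.

For $k\le2$ we have $\spc_n(k)\ge\rho_2^2>0$. For $3\le k\le4\log n$, Lemma~\ref{lem:plane} applies to each odd $j\in(k/2,k]$. Either its first alternative holds for one of them, and $\spc_n(k)\gtrsim4^jj^{-2\beta}\gtrsim1$, or the variances add up to $\spc_n(k)\gtrsim k^{-2\alpha}\gtrsim\log^{-2\alpha}n$. For $k>4\log n$, each multiple $j$ of $4$ in $(\log n,4\log n]$ has $ns_j\lambda_j\le1$ and contributes variance at least $\lambda_j/2$. This again gives $\spc_n(k)\gtrsim\log^{-2\alpha}n$. The orders of $R_n$ and $b_n$ follow from their definitions.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:adapt} and of Section~\ref{sec:adapt}}

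Note that $s_kW_k\ge1$ for every profile. We first check that \eqref{eq:F} implies \eqref{eq:K}. If $k$ is the $i$th index with $s_k\in(e^{-l},e^{1-l}]$, then $s_kW_k\ge i/e$, and \eqref{eq:F} gives $Ms_kW_k\ge\log l$. So $\exp(-(2M+e)s_kW_k)\le l^{-2}e^{-i}$, which is summable over $i,l\ge1$.

Next we study one block, rescaled so that the noise has unit variance.

\begin{lem}\label{lem:block}
Let $d,n\ge1$, $T\ge8d$ and $\eta=e^{-T}$. Let $v$ have prior distribution function $G(v)=(v/(n+v))^\eta$, and given $v$ let $z\sim\mathcal N(0,\bar vI_d)$. Here either $\bar v=v$ and $v_0\in(0,1]$, or $\bar v=v\mathbf 1_{\{v>1\}}$ and $v_0=1$. Let $(v,z)$ be drawn from the posterior given $Z\sim\mathcal N(z_0,I_d)$. Then
\begin{equation}\label{eq:blockrisk}
\E\norm{z-z_0}^2\le17T .
\end{equation}
If $\norm{z_0}^2\le T/4$, then also
\begin{equation}\label{eq:blocknull}
\Prob(v>v_0)\le\big(v_0^{-\eta}(4+\log(1/v_0))\big)^{1/2}e^{-T/4},\qquad
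\E\big[\norm z^2\mathbf 1_{\{v\le v_0\}}\big]\le Tv_0 .
\end{equation}
\end{lem}

\begin{proof}
Put $y=\norm Z^2$ and $\kappa=1/(1+\bar v)$. Given $Z$ and $v$, we have $z\sim\mathcal N((1-\kappa)Z,(1-\kappa)I_d)$. The posterior of $v$ has density $\kappa^{d/2}e^{-\kappa y/2}/\Phi(y)$ with respect to $G$, where $\Phi(y):=\int\kappa^{d/2}e^{-\kappa y/2}\,dG$. By Jensen's inequality,
\[
\E(\norm{z-Z}^2\mid Z)\le d+\E(\kappa y\mid Z)\le d+4\log\frac{\Phi(y/2)}{\Phi(y)} .
\]
The density of $G$ is $g(v)=\eta G(v)n/(v(n+v))$, and $v^2g(v)$ is increasing. Hence $G(6)-G(3)\ge g(1)/6\ge\eta G(1)/12$. The range $v\le1$ contributes at most $G(1)e^{-y/8}$ to $\Phi(y/2)$, while
\[
\Phi(y)\ge7^{-d/2}e^{-y/8}(G(6)-G(3)).
\]
On the range $v>1$ substitute $v'=2v+1$. This halves $\kappa$, and $g(v)\le9g(v')$. So this range contributes at most $5\cdot2^{d/2}\Phi(y)$ to $\Phi(y/2)$. Altogether $\Phi(y/2)/\Phi(y)\le17\cdot7^{d/2}/\eta\le e^{2T}$. Therefore $\E\norm{z-z_0}^2\le2(d+8T)+2d\le17T$.

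For \eqref{eq:blocknull}, the weight $\kappa^{d/2}e^{(1-\kappa)y/2}$ is at least $2^{-d/2}$ for $v\le v_0$, and at most $(1+v)^{-1/2}e^{y/2}$ for $v>v_0$. In the latter range $g(v)\le\eta G(v_0)(v/v_0)^\eta/v$. Consequently
\[
\Prob(v>v_0\mid Z)\le\eta\,2^{d/2}e^{y/2}v_0^{-\eta}\int_{v_0}^\infty\frac{v^{\eta-1}}{\sqrt{1+v}}\,dv
\le\eta\,2^{d/2}e^{y/2}v_0^{-\eta}\big(4+\log(1/v_0)\big).
\]
A probability is at most its square root, and $\E e^{y/4}=2^{d/2}e^{\norm{z_0}^2/2}$. Since $2^{3d/4}\le e^{T/8}$ and $\norm{z_0}^2/2\le T/8$, the first bound follows. For the second, use $1-\kappa\le v_0$ on $\{v\le v_0\}$ and $d+\E y=2d+\norm{z_0}^2\le T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For $k\in B$ we have $\sigma_B\le s_k<2\sigma_B$. From \eqref{eq:K}, $\sum_l(l+1)2^{-l}=4$ and $\sum_{i'\le i}W_{m_{i'}}\le4W_{m_i}$ we obtain
\begin{equation}\label{eq:blocks}
\sum_Be^{-T_B/8}\le2\sum_ie^{-Ms_{m_i}W_{m_i}}<\infty,\qquad
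\sum_{B\subset[1,m_i]}\frac{T_B}{\sigma_B}\le(16+128M)W_{m_i}.
\end{equation}

\emph{The priors are well defined.}
Under the prior, the event $\tau_B>\tau$ has probability at most $\eta_B\log(1+1/\tau)$. By \eqref{eq:blocks} and the Borel--Cantelli lemma, the series defining $\Pi_n^\circ$ is almost surely finite. For this prior put $v_B:=1$.

For $\Pi^\circ$ put $v_B:=\sigma_Be^{-T_B}$. Condition \eqref{eq:F} gives $\log(1/\sigma_B)\le e^{T_B/8}$, and hence
\begin{equation}\label{eq:vB}
\log(1/v_B)\le9e^{T_B/8},\qquad v_B^{-\eta_B}\le2 .
\end{equation}
So almost surely $\tau_B\le v_B$ for all but finitely many $B$. Since $\sum_Bd_Bv_B/\sigma_B<\infty$, Proposition~\ref{prop:riesz} shows that the series converges in $X$.

\emph{The oracle bound.}
Let $z_B:=\sqrt n(\theta_j(f))_{j\in B}$, and define $z_{0,B}$ in the same way from $f_0$. The priors and the likelihood \eqref{eq:seq} factorize over the blocks. Hence so does the posterior, and Lemma~\ref{lem:block} applies to each block with $v=n\tau_B$ and $v_0=v_B$. By Proposition~\ref{prop:riesz},
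\begin{equation}\label{eq:loss}
n\norm{f-f_0}^2\lesssim\sum_B\sigma_B^{-1}\norm{z_B-z_{0,B}}^2 .
\end{equation}
Fix $\delta>0$, and choose $i_0$ with $J_{i_0}\ne\emptyset$ and $6\sum_{B\not\subset[1,m_{i_0}]}e^{-T_B/8}\le\delta$. Given $n$ and $f_0$, let $k\in J_i$ attain the minimum in $\veps_n^W(f_0)$, and put $m:=\max\{m_i,m_{i_0}\}$. Then $W_m\le C_\delta W_k$, with $C_\delta$ independent of $n$ and $f_0$. We divide the blocks into three groups.

The blocks in $[1,m]$ contribute $\lesssim W_m$ to the expectation of the sum in \eqref{eq:loss}, by \eqref{eq:blockrisk} and \eqref{eq:blocks}.

A block beyond $m$ with $\norm{z_{0,B}}^2>T_B/4$ contributes at most $68\norm{z_{0,B}}^2/\sigma_B$ in expectation, by \eqref{eq:blockrisk}.

For each remaining block, \eqref{eq:blocknull} and \eqref{eq:vB} give $\Prob_{f_0}(n\tau_B>v_B)\le6e^{-T_B/8}$. So the event $\Omega$ that $n\tau_B\le v_B$ for all these blocks has probability at least $1-\delta$. On $\Omega$ we have $z_B=0$ in the case of $\Pi_n^\circ$. In the case of $\Pi^\circ$, \eqref{eq:blocknull} gives $\E_{f_0}[\norm{z_B}^2\mathbf 1_\Omega]\le\sigma_BT_Be^{-T_B}$. In both cases the expected contribution on $\Omega$ is at most $2\norm{z_{0,B}}^2/\sigma_B+2T_Be^{-T_B}$.

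By Proposition~\ref{prop:riesz}, the sum of $\norm{z_{0,B}}^2/\sigma_B$ over the blocks beyond $m$ is $\lesssim n\norm{(I-P_k)f_0}^2$. Moreover $\sum_BT_Be^{-T_B}\lesssim1\le W_k$. Therefore $\E_{f_0}[\norm{f-f_0}^2\mathbf 1_\Omega]\le C_\delta'\,\veps_n^W(f_0)^2$. Markov's inequality yields
\[
\Prob_{f_0}\big(\norm{f-f_0}>L\,\veps_n^W(f_0)\big)\le\delta+C_\delta'/L^2
\]
for all $n$ and $f_0$, which completes the proof.
\end{proof}

This proves sufficiency in both parts of Theorem~\ref{thm:adapt}. For necessity in part (a) we use a mixture of alternatives. The argument applies to any randomized estimator in place of the posterior draw.

\begin{lem}\label{lem:mixture}
Let $i\ge1$, let $F$ be a finite set of indices with $\sum_{k\in F}e^{-is_kW_k}\ge4$, and put $h_k:=(is_kW_k/n)^{1/2}e_k$. For every $n$ and every prior there are $k\in F$ and $f_0\in\{0,h_k\}$ such that
\[
\Prob_{f_0}\big(\norm{f-f_0}\ge\norm{h_k}/2\big)\ge1/4 .
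\]
\end{lem}

\begin{proof}
Mix the laws of the data under the $h_k$, with weights $\pi_k$ proportional to $e^{-is_kW_k}$. The $Ae_k$ are orthonormal. So under $f_0=0$ the likelihood ratio of the mixture has variance $\sum_k\pi_k^2(e^{is_kW_k}-1)\le1/4$, and the total variation distance is at most $1/4$. With $\varrho:=\min_{k\in F}\norm{h_k}/2$ this gives
\[
\Prob_0(\norm f\ge\varrho)+\sum_{k\in F}\pi_k\Prob_{h_k}(\norm f<\varrho)\ge3/4 .
\]
One of the probabilities in this display is at least $1/4$, and the claim follows.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:adapt}(a)]
If \eqref{eq:K} fails, Lemma~\ref{lem:mixture} applies for every $i$ and $n$. Its element $f_0$ lies in $X_k$, so $\veps_n^W(f_0)^2\le W_k/n$. By Proposition~\ref{prop:riesz}, $\norm{h_k}^2\asymp iW_k/n$. Since $i$ is arbitrary, the $W$-oracle is not attained.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:adapt}(b)]
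Let $\Pi$ attain the $W$-oracle. We use the following consequence of the Cauchy--Schwarz inequality: for a possibly randomized statistic $\phi$ of $Y^n$ with values in $[0,1]$,
\begin{equation}\label{eq:change}
(\E_{f_1}\phi)^2\le e^{n\norm{A(f_1-f_2)}^2}\,\E_{f_2}\phi .
\end{equation}

Since $\veps_n^W(0)^2=W_1/n$, there is $R\ge1$ such that the ball $U:=\{\norm f\le Rn^{-1/2}\}$ satisfies $\Prob_0(f\notin U)\le1/4$ for large $n$. In particular $\Pi(U)>0$. The set $\mathcal G$ of data for which $\Pi(U\mid Y^n)\ge1/2$ has $\Prob_0(Y^n\in\mathcal G)\ge1/2$. With $c:=e^{-(R+1)^2}/8$, \eqref{eq:change} gives
\begin{equation}\label{eq:contig}
\Prob_{f_0}(Y^n\in\mathcal G)\ge2c\qquad\text{if }\sqrt n\norm{Af_0}\le R+1 .
\end{equation}
Choose $L$, and then fix a large $n$, such that at every noise level $n'\ge n$ we have $\Prob_{f_0}(\norm{f-f_0}>L\veps^W_{n'}(f_0))\le c$ for all $f_0$. Put $K:=2(L(R+1)+R)$.

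Fix $k$, and take a unit vector $x\in X_k$ orthogonal to $u_1,\dots,u_{k-1}$, so that $\norm{Ax}^2\le s_k$. For each power $q$ of $16$ with $K^2s_kW_k\le q\le W_k$, let
\[
n':=qn,\qquad h:=K(W_k/n')^{1/2}x,\qquad F_q:=\{f:\norm{f-h}\le\norm h/2\}.
\]
The sets $F_q$ are pairwise disjoint. Realize $Y^n$ by adding independent noise to $Y^{n'}$, and put $\phi:=\mathbf 1_{\mathcal G}(Y^n)\,\Pi(F_q\mid Y^{n'})$.

Let $w\in U$. Then $\norm w\le R(W_k/n')^{1/2}$, and so $\veps_{n'}^W(w+h)\le(R+1)(W_k/n')^{1/2}$. By the choice of $K$, we have $\E_{w+h}\Pi(F_q\mid Y^{n'})\ge1-c$. Also $\sqrt n\norm{A(w+h)}\le R+1$, so \eqref{eq:contig} gives $\E_{w+h}\phi\ge c$. Now \eqref{eq:change}, at level $n'$, yields
\[
\E_w\phi\ge c^2e^{-K^2s_kW_k},\qquad w\in U .
\]

Let $\mathbf P$ be the Bayesian joint law, in which $f\sim\Pi$ generates the data. Under $\mathbf P$, the variables $f$ and $Y^n$ are conditionally independent given $Y^{n'}$. Hence
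\[
\mathbf P(Y^n\in\mathcal G,\ f\in F_q)=\int\E_w\phi\ \Pi(dw)\ge c^2e^{-K^2s_kW_k}\,\Pi(U).
\]
On the other hand, $\mathbf P(Y^n\in\mathcal G)\le2\Pi(U)$ by the definition of $\mathcal G$. There are at least $\log_{16}(1/(K^2s_k))-1$ admissible values of $q$. Summing over them gives
\[
\log_{16}\frac1{K^2s_k}-1\le2c^{-2}e^{K^2s_kW_k}.
\]
The constants $c$ and $K$ do not depend on $k$, and $s_kW_k\ge1$. So \eqref{eq:F} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:source}]
We take $x_j=u_j$, so that $e_j=u_j/\sqrt{s_j}$ and the first relation in \eqref{eq:riesz} is an equality. Nothing else about $\Lambda$ is used in Proposition~\ref{prop:upper}. On $H_\varphi$ the oracle rate is at most \eqref{eq:sourcerate}, so \eqref{eq:K} is sufficient.

Suppose that \eqref{eq:K} fails, and fix any sequence of priors. Let $\mathcal K:=\{k:s_{k+1}<s_k\}$. The multiplicity of $s_k$ is at most $s_kW_k\le e^{s_kW_k}$. Hence $\sum_{k\in\mathcal K}e^{-is_kW_k}=\infty$ for every $i$.

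Put $k_0=0$ and proceed by induction on $i$. Choose a finite set $F\subset\mathcal K\cap(k_{i-1},\infty)$ as in Lemma~\ref{lem:mixture}. Then choose $n_i$ so large that $iW_{\max F}/n_i\le1/i$ and, for $i\ge2$, also $n_i>n_{i-1}$ and $iW_{\max F}/n_i\le W_{k_{i-1}}/n_{i-1}$. The lemma gives $k_i\in F$ and $f_i\in\{0,c_iu_{k_i}\}$, where $c_i^2=iW_{k_i}/n_i$, such that
\[
\Prob_{f_i}(\norm{f-f_i}\ge c_i/2)\ge1/4\qquad\text{at noise level }n_i .
\]
We have $c_{i+1}^2\le c_i^2/i$ and $k_i\in\mathcal K$. So there is an index function with $\varphi(s_j)=c_i$ for $k_{i-1}<j\le k_i$. All $f_i$ lie in $H_\varphi$. At $n=n_i$ the square of \eqref{eq:sourcerate} is at most $c_{i+1}^2+W_{k_i}/n_i\le2c_i^2/i$. Thus \eqref{eq:sourcerate} is not a contraction rate on $H_\varphi$.

Finally, for large $n$ the minimum in $R_n$ is attained at some $k\in\mathcal K$. Therefore \eqref{eq:sourcerate} equals $R_n^{1/2}$ for the profile $W_k=\sum_{j:s_j\ge s_k}s_j^{-1}$, which proves the last assertion.
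\end{proof}

\end{document}
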